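\documentclass[letterpaper,twocolumn,prl,aps,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The exact entropic cost of evading the Wigner-Araki-Yanase theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner-Araki-Yanase (WAY) theorem forbids the exact measurement of an asymmetric observable by symmetric means unless the apparatus is a perfect reference frame. We determine how much asymmetry is needed once an error probability $\eps$ is allowed. For every compact Lie group and every projective measurement on a finite-dimensional system, the least relative entropy of asymmetry of the apparatus is $\frac m2\log\frac1\eps+\log V-\Phi_*+o(1)$. Here $m$ and $V$ are the dimension and volume of the orbit of the observable, and $\Phi_*$ is the value of an explicit finite-dimensional concave maximization. The proof rests on a maximum-entropy principle for noncommuting estimators, which bosonic Gaussian states saturate. For the worst-case error, coupling the apparatus coherently to the system can be strictly cheaper than every strategy that reads the apparatus first. This happens already for a spin 1 with one conserved quantity, and for a rank-one projector in dimension $d$ the saving grows as $d\log d$.
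\end{abstract}
\maketitle

What must an apparatus contain if it is to measure an observable that breaks a symmetry of the dynamics? The Wigner-Araki-Yanase (WAY) theorem~\cite{Wigner,ArakiYanase} says that, under an additive conservation law, no finite apparatus can do so exactly. Marvian and Spekkens~\cite{MS} traced this obstruction to the no-programming theorem~\cite{DusekBuzek,DP}; see also Ref.~\cite{Ahmadi}. The transformed copies of the apparatus state are programs for the transformed copies of the observable, and exact programs for different observables must be orthogonal. They anticipated that measures of asymmetry would turn this statement into a quantitative one.

Several quantitative statements are now known. For one conserved quantity, a small error requires a large variance or quantum Fisher information~\cite{Yanase,Ozawa,MML}, and Tajima and Nagaoka found the asymptotically optimal Fisher information for the root-mean-square error~\cite{TN}. For arbitrary symmetries, Hokkyo and Tajima recently bounded the fidelity between the apparatus state and each of its transforms~\cite{HT}. They left optimal constants and matching protocols for general symmetries open. These results treat one generator, or one group element, at a time.

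The programming picture suggests a measure that involves the whole group at once, namely the Holevo information that the apparatus carries about the group element. This is the relative entropy of asymmetry~\cite{Vaccaro,GMS}. Together with rate-distortion arguments, it is known to limit the \emph{estimation} of a phase or a rotation~\cite{Nair,HallWiseman,Hall}. Holevo information also gives the leading term in the cost of programming all unitary gates~\cite{YRC}, while for measurements bounds on the program dimension go back to Refs.~\cite{DP,PG}. Limits on estimation do not settle the WAY problem, however, because the apparatus need not be read. It can be measured jointly with the system.

In this letter we find the least relative entropy of asymmetry compatible with error $\eps$, up to a term that vanishes with $\eps$. The result covers every compact Lie group and every projective measurement in finite dimension, and it includes the additive constant. We prove a bound valid for all apparatuses and construct apparatuses that attain it.

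The constant has a genuinely quantum origin. A joint measurement supplies operators on the apparatus that estimate the coordinates of the observable, and these operators need not commute. Their commutators leave the average error unchanged but move error from one eigenspace to another. The optimal apparatus exploits this freedom, and it is made of a coarse classical record and a few thermal bosonic modes.

\textbf{Asymmetry versus error.}
Let $G$ be a compact Lie group with normalized Haar measure $dg$. It acts on a $d$-dimensional system $s$ by a continuous projective unitary representation $U(g)$. The target is an observable with spectral projectors $P_k$, at least two in number, and we write $P_k^g=U(g)P_kU(g)^\dag$. Logarithms are natural, and tensor factors of the identity are suppressed.

An \emph{apparatus} consists of a separable Hilbert space $a$ with a continuous projective unitary representation $U_a$, a state $\rho$ on $a$, and a positive operator-valued measure (POVM) $\{\Pi_k\}$ on $sa$ that commutes with $U(g)\otimes U_a(g)$. It simulates the POVM $M_k=\Tr_a(\Pi_k\rho)$. With $\rho_g=U_a(g)\rho U_a(g)^\dag$, symmetry gives
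\begin{equation}\label{duality}
\Tr_a(\Pi_k\rho_g)=U(g)M_kU(g)^\dag ,
\end{equation}
which is one direction of the duality of Ref.~\cite{MS}. The relative entropy of asymmetry is
\[
A(\rho)=\int dg\,D(\rho_g\|\bar\rho),\qquad \bar\rho=\int dg\,\rho_g .
\]
It equals the mutual information $I(g:a)$ for uniformly random $g$.

We judge the simulation by the \emph{error operator}
\[
\cE=\sum_k P_k(I-M_k)P_k .
\]
Its expectation in an eigenstate of the target is the probability of reporting the wrong eigenvalue. The \emph{error} is $\|\cE\|_\star$, where $\|\cdot\|_\star$ is any fixed unitarily invariant norm with $\|I\|_\star=1$. The operator norm gives the worst-case error, and the normalized trace norm gives the average error $\Tr\,\cE/d$. Every such norm is at least the average error. Our object of study is
\[
\cA(\eps)=\inf\{A(\rho):\|\cE\|_\star\le\eps\},
\]
with the infimum taken over all apparatuses. We say that an apparatus is \emph{read first} if $\Pi_k=\int N_k(\omega)\otimes F(d\omega)$, so that a measurement $F$ on $a$ alone selects a POVM $N(\omega)$ on $s$.

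The answer involves the geometry of the orbit of the target. Let $K$ be the subgroup that fixes every $P_k$, and set
\begin{align*}
\delta(g,g')&=1-\frac1d\sum_k\Tr(P_k^gP_k^{g'})\\
&=\frac1{2d}\sum_k\|P_k^g-P_k^{g'}\|_2^2 .
\end{align*}
Then $\sqrt\delta$ is a Euclidean distance on the orbit $G/K$. Let $m$ be the dimension of this embedded manifold and $V$ its volume. If $m=0$, then $V$ is the number of its points.

Write $\cP(X)=\sum_kP_kXP_k$. The Hermitian operators with $\cP(H)=0$ form a real vector space of even dimension $n$, with inner product $\Tr(HH')/d$. The off-diagonal parts $L-\cP(L)$ of the generators $L$ of $U$ form a subspace of dimension $m$, which is the tangent space of the orbit. Choose an orthonormal basis $H_1,\dots,H_n$ whose first $m$ elements span this subspace. For $i\le m$, choose an element $\xi_i$ of the Lie algebra whose generator $L_i$ has off-diagonal part $H_i$. Then, for $y\in\mathbb R^m$,
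\[
u(y)=\exp\Big(\sqrt\eps\sum_iy_i\xi_i\Big)
\]
acts on $s$ as $\exp(i\sqrt\eps\sum_iy_iL_i)$, up to a phase. Expanding in $y$ gives
\begin{equation}\label{chart}
\delta(1,u(y))=\eps|y|^2+O(\eps^{3/2}|y|^3).
\end{equation}
We always extend $y$ by $y_\alpha=0$ for $m<\alpha\le n$, and we let $J$ be the $n\times n$ projector onto the first $m$ coordinates.

Now let $Z$ be a complex positive definite $n\times n$ matrix. For $0\le\lambda\le1$, put
\[
Z_\lambda=\lambda Z+(1-\lambda)Z^{T}.
\]
Let $T_\lambda$ be the inverse of the upper-left $m\times m$ block of $Z_\lambda^{-1}$, that is, a Schur complement of $Z_\lambda$. Define
\begin{align*}
\Phi(Z)&=\frac12\int_0^1\log\det(2\pi e\,T_\lambda)\,d\lambda,\\
\cE[Z]&=\sum_{\alpha,\beta}Z_{\alpha\beta}\,\cP(H_\alpha H_\beta),\\
\Phi_*&=\sup\{\Phi(Z):Z>0,\ \|\cE[Z]\|_\star\le1\}.
\end{align*}
The map $Z\mapsto\cE[Z]$ is linear and positive. The function $\Phi$ is continuous and concave, because the Schur complement is concave and $\log\det$ is concave and increasing. Also $\Phi(cZ)=\Phi(Z)+\frac m2\log c$, and replacing $Z$ by $Z+rJ$ adds $rI$ to $T_\lambda$. Finally, $\Tr\,T_\lambda\le\Tr\,Z=\Tr\,\cE[Z]/d$, so the inequality of arithmetic and geometric means gives
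\begin{equation}\label{amgm}
\Phi_*\le\frac m2\log\frac{2\pi e}{m}.
\end{equation}
For $m=0$, both sides are understood to be zero.

\begin{theorem}\label{main}
As $\eps\to0$,
\begin{equation}\label{formula}
\cA(\eps)=\frac m2\log\frac1\eps+\log V-\Phi_*+o(1).
\end{equation}
If only apparatuses that are read first are allowed, the same formula holds with the supremum in $\Phi_*$ restricted to real $Z$.
\end{theorem}

The formula compares two volumes. The orbit has volume $V$, and an apparatus with error $\eps$ can leave unresolved a region of effective volume at most $\eps^{m/2}e^{\Phi_*}$. The matrix $\eps Z$ is the covariance of the estimates that the apparatus supplies, and its imaginary part records their commutators.

\textbf{A maximum-entropy principle.}
The main step is to bound the information needed for estimation by noncommuting operators.

\begin{lemma}\label{maxent}
Let $Y$ be a centered Gaussian vector in $\mathbb R^m$ with covariance $tI$, and let a quantum system $Q$ be prepared in a state $\tau_Y$. Let $B_1,\dots,B_n$ be bounded Hermitian operators on $Q$, and put
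\begin{equation}\label{cov}
C_{\alpha\beta}=\E\,\Tr[\tau_Y(B_\alpha-Y_\alpha)(B_\beta-Y_\beta)].
\end{equation}
If $C\le Z$ with $Z>0$, then
\[
I(Y:Q)\ge\frac m2\log(2\pi et)-\Phi(Z).
\]
\end{lemma}

In other words, the conditional differential entropy of $Y$ given $Q$ is at most $\Phi(Z)$. For commuting estimators and $n=m$, this is Shannon's bound. Our proof integrates a Cram\'er-Rao inequality along the heat flow. It adapts the method of Stam~\cite{Stam}, which has been used for quantum entropies in Refs.~\cite{KS,DH}. The family of logarithmic derivatives that we use appears in Ref.~\cite{Yamagata}.

\emph{Proof.} We may assume that $Q$ is finite dimensional and that $\tau_y\ge cI$ for some $c>0$. To see this, project onto a large finite-dimensional subspace, send the remaining probability to a flag state, and add a little depolarizing noise. Compress the $B_\alpha$ to the same subspace. This channel does not increase $I(Y:Q)$. By dominated convergence it changes $C$ arbitrarily little, and $\Phi$ is continuous.

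Let $Y_r$ be $Y$ plus independent Gaussian noise of covariance $rI$ and density $\phi_r$. Put $\sigma_r(y)=\E[\tau_Y\phi_r(y-Y)]$ and
\begin{align*}
f(r)&=-\int\Tr(\sigma_r\log\sigma_r)\,dy-S(\E\tau_Y)\\
&=\frac m2\log(2\pi e(t+r))-I(Y_r:Q),
\end{align*}
where $S$ is the von Neumann entropy. The matrix $\sigma=\sigma_r$ lies between two constant multiples of the Gaussian density of $Y_r$. Its derivatives are bounded by polynomials times that density. We may therefore differentiate under the integral and integrate by parts. Since $\partial_r\sigma=\frac12\nabla^2\sigma$,
\[
f'(r)=\frac12\sum_{i=1}^m\int\Tr(\partial_i\sigma\;\partial_i\log\sigma)\,dy .
\]

For each $\lambda$, define an inner product on matrix-valued functions by
\[
\langle X,X'\rangle_\lambda=\int\Tr\,X^\dag\big(\lambda X'\sigma+(1-\lambda)\sigma X'\big)\,dy ,
\]
and let $\Lambda_i$ solve $\lambda\Lambda_i\sigma+(1-\lambda)\sigma\Lambda_i=\partial_i\sigma$. Working in an eigenbasis of $\sigma(y)$ and using
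\[
\frac{\log p-\log q}{p-q}=\int_0^1\frac{d\lambda}{\lambda p+(1-\lambda)q},
\]
we find
\[
f'(r)=\frac12\int_0^1\sum_{i=1}^m\langle\Lambda_i,\Lambda_i\rangle_\lambda\,d\lambda .
\]

The functions $X_\alpha(y)=B_\alpha-y_\alpha$ have Gram matrix
\[
\lambda C+(1-\lambda)C^T+rJ\le Z_\lambda+rJ .
\]
Integration by parts gives $\langle X_\alpha,\Lambda_i\rangle_\lambda=\delta_{\alpha i}$. Apply the Cauchy-Schwarz inequality to $\Lambda_i$ and $\sum_\alpha c_\alpha X_\alpha$, where $c$ is the $i$th column of $(Z_\lambda+rJ)^{-1}$. The result is
\[
\langle\Lambda_i,\Lambda_i\rangle_\lambda\ge[(Z_\lambda+rJ)^{-1}]_{ii}=[(T_\lambda+rI)^{-1}]_{ii}.
\]
Summing over $i$ and integrating over $\lambda$ gives $f'(r)\ge\frac{d}{dr}\Phi(Z+rJ)$.

Thus $f(r)-\Phi(Z+rJ)$ is nondecreasing. Its limit as $r\to\infty$ is at most zero, since $f(r)\le\frac m2\log(2\pi e(t+r))$. Using $I(Y_r:Q)\le I(Y:Q)$, we obtain
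\[
\frac m2\log(2\pi et)-I(Y:Q)\le f(r)\le\Phi(Z+rJ).
\]
Letting $r\to0$ completes the proof. $\square$

Bosonic Gaussian states saturate the lemma as $t\to\infty$. Suppose that $\Omega=2\,\mathrm{Im}\,Z$ is invertible. Take $n/2$ modes with quadratures satisfying $[R_\alpha,R_\beta]=i\Omega_{\alpha\beta}$. Because $Z>0$, there is a Gaussian state $\gamma_y$ with means $y_\alpha$ and
\[
\Tr[\gamma_y(R_\alpha-y_\alpha)(R_\beta-y_\beta)]=Z_{\alpha\beta}.
\]
Its entropy is
\[
S(\gamma_y)=\frac12\int_0^1\log\frac{\det(eZ_\lambda)}{\det\Omega}\,d\lambda .
\]
Indeed, the right side is unchanged by real linear changes of the quadratures, so we may use the Williamson normal form. A mode of occupation $\nu$ then contributes eigenvalues $\nu+\lambda$ and $\nu+1-\lambda$ to $Z_\lambda$. It therefore contributes
\[
1+\int_0^1\log(\nu+\lambda)\,d\lambda=(\nu+1)\log(\nu+1)-\nu\log\nu ,
\]
which is the entropy of a thermal state.

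Gaussian states have the largest entropy among states with given second moments~\cite{HSH}. So if $Y$ is any centered vector with covariance $t'I$, where $t'\le t$, and $Q$ is prepared in $\gamma_Y$, then
\begin{align}
I(Y:Q)&\le\Phi(Z+tJ)-\Phi(Z)\nonumber\\
&=\frac m2\log(2\pi et)-\Phi(Z)+O(1/t).\label{gauss}
\end{align}

\textbf{The no-go theorem.}
We extract information from an accurate apparatus at two scales. At the coarse scale, it is enough to read the apparatus with the pretty good measurement. The next lemma is an application of the Barnum-Knill inequality~\cite{BK}, whose short proof we include. Similar factors of two occur in Refs.~\cite{BJL,ABR}.

\begin{lemma}\label{pgm}
If an apparatus has error at most $\eps$ and $g$ is uniformly random, then some measurement on $\rho_g$ alone returns an estimate $\hat g$ with $\E\,\delta(g,\hat g)\le2\eps$.
\end{lemma}

\emph{Proof.} Restrict $a$ to the support of $\bar\rho$, and define a POVM $F$ on $G$ by $\bar\rho^{1/2}F(dg)\bar\rho^{1/2}=\rho_g\,dg$. Put $\Gamma_k=\int P_k^g\otimes F(dg)$ and $\varsigma=(I/d)\otimes\bar\rho$. The form
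\[
(X,X')=\sum_k\Tr(X_k\varsigma^{1/2}X'_k\varsigma^{1/2})
\]
on tuples of Hermitian operators is positive semidefinite. Equation~(\ref{duality}) gives $(\Pi,\Gamma)=1-\Tr\,\cE/d\ge1-\eps$. Moreover, $(\Gamma,\Gamma)=1-\E\,\delta(g,\hat g)$, and $(\Pi,\Pi)\le\sum_k\Tr(\Pi_k\varsigma)=1$. The Cauchy-Schwarz inequality now gives $1-\E\,\delta(g,\hat g)\ge(1-\eps)^2$. $\square$

At the fine scale, a factor of two would spoil the constant. There we do not measure the apparatus, and instead take the estimators directly from the joint POVM.

\begin{lemma}\label{est}
Fix $t>0$ and let $Y$ be as in Lemma~\ref{maxent}. For any apparatus with error at most $\eps$, there are bounded Hermitian operators $B_\alpha$ on $a$ whose covariance~(\ref{cov}) in the states $\tau_y=\rho_{u(y)}$ satisfies
\[
\|\cE[C]\|_\star\le1+O(\sqrt\eps).
\]
The implied constant does not depend on the apparatus.
\end{lemma}

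\emph{Proof.} Define
\[
B=\frac1{2i}\sum_k[\Pi_k,P_k].
\]
This operator is Hermitian and $\cP(B)=0$. Hence $B=\sqrt\eps\sum_\alpha H_\alpha\otimes B_\alpha$ for bounded Hermitian $B_\alpha$.

Let $v$ be a vector of $sa$ with $P_lv=v$. Then $P_lBv=0$, and for $k\ne l$,
\[
2iP_kBv=P_k(\Pi_l-\Pi_k)v=-P_k(I-\Pi_l)v-P_k\Pi_kv .
\]
Using $X^2\le X$ for $0\le X\le I$, we obtain
\begin{align}
\|Bv\|^2&\le\frac12\|(I-\Pi_l)v\|^2+\frac12\sum_{k\ne l}\|\Pi_kv\|^2\nonumber\\
&\le\langle v|I-\Pi_l|v\rangle .\label{leak}
\end{align}

Fix $y$. Let primes denote objects built from $P'_k=P_k^{u(y)}$ in place of $P_k$, with the same $\Pi_k$. Inequality~(\ref{leak}) holds equally for $B'$ and $P'_l$. Together with Eq.~(\ref{duality}), it gives
\begin{equation}\label{prime}
\cP'\big(\Tr_a(\tau_yB'^2)\big)\le U(u(y))\,\cE\,U(u(y))^\dag .
\end{equation}
In particular, $\|B'\tau_y^{1/2}\|_2^2\le d\eps$.

It remains to compare $B'$ with $B$. Put $D_k=\Pi_k-P'_k$. Since $\Pi_k^2\le\Pi_k$,
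\[
\sum_k\|D_k\tau_y^{1/2}\|_2^2\le2\,\Tr\,\cE\le2d\eps .
\]
We also have the identity
\[
B=B'+\frac1{2i}\sum_k[P'_k,P_k]+\frac1{2i}\sum_k[D_k,P_k-P'_k].
\]
By Taylor's theorem, the middle term is $\sqrt\eps\sum_iy_iH_i+O(\eps|y|^2)$. In the last term, $P_k-P_k'$ has norm $O(\sqrt\eps|y|)$ and commutes with $\tau_y$. Therefore
\[
\Big\|\Big(B-\sqrt\eps\sum_iy_iH_i-B'\Big)\tau_y^{1/2}\Big\|_2=O\big(\eps(1+|y|^2)\big).
\]
The maps $\cP$ and $\cP'$ differ by $O(\sqrt\eps|y|)$. Hence the left side of Eq.~(\ref{prime}) equals
\[
\cP\Big(\Tr_a\Big[\tau_y\Big(B-\sqrt\eps\sum_iy_iH_i\Big)^2\Big]\Big)
\]
up to $O(\eps^{3/2}(1+|y|^4))$. The average of this expression over $Y$ is $\eps\,\cE[C]$. The norm $\|\cdot\|_\star$ is convex, unitarily invariant and monotone on positive operators, so the claim follows. $\square$

We can now prove the lower bound in Theorem~\ref{main}. Take any apparatus with error at most $\eps$ and fix $t$. Let $h$ be uniform on $G$, let $Y$ be an independent Gaussian vector as above, and put $g=hu(Y)$. Then $g$ is uniform and independent of $Y$. With $a$ prepared in $\rho_g$, the chain rule gives
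\begin{equation}\label{chain}
A(\rho)=I(hY:a)=I(h:a)+I(Y:a|h).
\end{equation}

For the first term, use the estimate $\hat g$ of Lemma~\ref{pgm}. Equation~(\ref{chart}) and the triangle inequality for $\sqrt\delta$ give
\[
\E\,\delta(h,\hat g)\le\eps\big(\sqrt{mt}+\sqrt2\big)^2+o(\eps).
\]
For any $\beta>0$, Holevo's bound and the Gibbs variational principle give
\[
I(h:a)\ge-\beta\,\E\,\delta(h,\hat g)-\log\int dh\,e^{-\beta\delta(1,h)}.
\]
By Laplace's method, the integral is $(\pi/\beta)^{m/2}(1+o(1))/V$ as $\beta\to\infty$. Choosing $\beta=1/(2t\eps)$ yields
\begin{align}
I(h:a)\ge{}&\log V-\frac m2\log(2\pi et\eps)\nonumber\\
&-\sqrt{2m/t}-1/t-o(1).\label{coarse}
\end{align}

For the second term, the ensemble conditioned on $h$ is a unitary rotation of $\{\rho_{u(Y)}\}$. Apply Lemma~\ref{maxent} to the operators of Lemma~\ref{est}, with $Z=C+\eps I$. Since $\|\cE[Z]\|_\star\le1+o(1)$, the scaling of $\Phi$ gives $\Phi(Z)\le\Phi_*+o(1)$. Hence
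\begin{equation}\label{fine}
I(Y:a|h)\ge\frac m2\log(2\pi et)-\Phi_*-o(1).
\end{equation}
All the $o(1)$ terms are uniform over apparatuses. Add Eqs.~(\ref{coarse}) and~(\ref{fine}), let $\eps\to0$, and then let $t\to\infty$. This proves the lower bound.

If the apparatus is read first, the second term of Eq.~(\ref{chain}) is at least the information that the record $\omega$ carries about $Y$. The proof of Lemma~\ref{est} applies to this record, with $N_k(\omega)$ in place of $\Pi_k$. The $B_\alpha$ are then bounded real functions of $\omega$. Rounding them to finitely many values changes $C$ arbitrarily little and makes the record a finite classical system. Since $C$ is now real, Eq.~(\ref{fine}) holds with the supremum restricted to real $Z$.

\textbf{Attaining the bound.}
The optimal apparatus has the same two scales. A classical register specifies the frame roughly, and a Gaussian state holds the correction.

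Fix $Z>0$ with $\|\cE[Z]\|_\star<1$ and $\mathrm{Im}\,Z$ invertible. Such matrices approach the supremum $\Phi_*$, because $n$ is even and $\Phi$ is continuous. Fix $t$, and let $Y$ be Gaussian with covariance $tI$, now conditioned on $|Y|\le\eps^{-1/4}$. Prepare the modes $Q$ in $\gamma_Y$.

Let $B_\alpha$ be $R_\alpha$ with its spectrum truncated at a large value independent of $\eps$. By dominated convergence, the truncation can be chosen so that the covariance~(\ref{cov}) satisfies $\|\cE[C]\|_\star\le c<1$ for all small $\eps$. Define
\[
W=\exp\Big(i\sqrt\eps\sum_\alpha H_\alpha\otimes B_\alpha\Big),\qquad \Pi_k^0=WP_kW^\dag .
\]

Let $\kappa$ be uniform on $K$ and independent of $Y$. The program for $g$ consists of the classical value
\[
h=g\kappa\,u(Y)^{-1}
\]
together with the state $\gamma_Y$. The processor reads $h$ and then measures $\{U(h)\Pi_k^0U(h)^\dag\}$ on $sQ$.

We first compute the error, taking $g=1$. Put $\widetilde W=W^\dag U(u(Y))$. Since $U(\kappa)$ commutes with every $P_k$, the error operator is the average over $\kappa$ of the conjugate by $U(\kappa)$ of
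\begin{equation}\label{errop}
\E\sum_k\Tr_Q\big[\gamma_YP_k\widetilde W^\dag(I-P_k)\widetilde WP_k\big].
\end{equation}
Up to a phase and a remainder of norm $O(\eps(1+|Y|^2))$,
\[
(I-P_k)\widetilde WP_k=-i\sqrt\eps\sum_\alpha H_\alpha P_k\otimes(B_\alpha-Y_\alpha).
\]
Thus Eq.~(\ref{errop}) equals $\eps\,\cE[C]+O(\eps^{3/2})$. Averaging over $\kappa$ cannot increase the norm, so the error is strictly less than $\eps$ when $\eps$ is small.

Next we compute the information. If $g$ is uniform, then $h$ is uniform and independent of $(Y,\kappa)$. Given $h$, the modes depend on $g$ only through $Y$. Therefore
\[
I(g:hQ)\le I(g:h)+I(Y:Q).
\]
The first term is the relative entropy of the random point $u(Y)K$ with respect to the uniform measure on the orbit. On the support of $Y$, the map $\sqrt\eps y\mapsto u(y)K$ is a chart with Jacobian $1+o(1)$. Hence
\[
I(g:h)=\log V-\frac m2\log(2\pi et\eps)+o(1).
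\]
Adding Eq.~(\ref{gauss}) gives
\begin{align}
I(g:hQ)\le{}&\frac m2\log\frac1\eps+\log V-\Phi(Z)\nonumber\\
&+O(1/t)+o(1).\label{upper}
\end{align}

Finally, we turn this program into an apparatus. Let $G$ act by left translation on $L^2(G)$ and trivially on $Q$. Choose a unit vector $\varphi\in L^2(G)$ supported near the identity, and let $\varphi_h$ be its translate by $h$. Put
\[
\rho=\E\big[\,|\varphi_h\rangle\langle\varphi_h|\otimes\gamma_Y\;\big|\;g=1\big].
\]
Let $\Pi_k$ act on functions from $G$ to the space of $sQ$ as multiplication by $h'\mapsto U(h')\Pi_k^0U(h')^\dag$. This measurement is symmetric. If the support of $\varphi$ is small enough, its error is still below $\eps$.

The state $\rho_g$ is obtained from the program for $g$ by the fixed channel $h\mapsto|\varphi_h\rangle\langle\varphi_h|$. So $A(\rho)\le I(g:hQ)$. In Eq.~(\ref{upper}), let $\eps\to0$, then $t\to\infty$, and then optimize over $Z$. This proves Eq.~(\ref{formula}).

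For real $Z$, replace $\gamma_y$ by a classical normal vector with mean $y$ and covariance $Z$, for which Eq.~(\ref{gauss}) also holds. Truncate and round its coordinates, and store them in an orthonormal basis. The same construction then gives an apparatus that is read first. This completes the proof of Theorem~\ref{main}. $\square$

\textbf{Discussion.}
The theorem of Marvian and Spekkens is the zero-error endpoint of this analysis. At $\eps=0$, the covariant measurement of Lemma~\ref{pgm} identifies the point $gK$ with certainty, so states $\rho_g$ belonging to different observables are orthogonal. Theorem~\ref{main} gives the exact price of approaching that endpoint. The price diverges precisely when $m>0$, and for a finite orbit it tends to the logarithm of the number of points.

Infinite-dimensional apparatuses are not needed. The one constructed above has error strictly below $\eps$, and it can be compressed by a symmetric channel onto a large finite-dimensional invariant subspace and a flag state. This keeps the error below $\eps$ and does not increase $A$.

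For the average error, real matrices $Z$ approaching $J/m$ attain the bound~(\ref{amgm}). Hence
\begin{equation}\label{average}
\cA(\eps)=\frac m2\log\frac{m}{2\pi e\,\eps}+\log V+o(1),
\end{equation}
and reading the apparatus first costs nothing extra. The same formula holds for every norm whenever $\cE[J]$ is proportional to the identity. Wigner's original problem, the measurement of $\sigma_x$ with $\sigma_z$ conserved, is such a case. There $m=1$ and $V=\pi$, so
\[
\cA(\eps)=\frac12\log\frac{\pi}{2e\eps}+o(1).
\]
Another such case is a nondegenerate observable under $G=\mathrm U(d)$. It is convenient to rescale all the $H_\alpha$ by a common factor, which leaves $\log V-\Phi_*$ unchanged if $V$ is measured in the new units. With the basis $|j\rangle\langle l|+\mathrm{h.c.}$ and $i|j\rangle\langle l|+\mathrm{h.c.}$, the flag manifold has volume $\prod_{j=1}^{d-1}\pi^j/j!$, and
\[
\cA(\eps)=\binom d2\log\frac{d-1}{e\,\eps}-\sum_{j=1}^{d-1}\log j!+o(1).
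\]

For the worst-case error, the imaginary part of $Z$ can matter. Consider the measurement $\{P_1,I-P_1\}$ with $P_1$ of rank one, under $G=\mathrm U(d)$ with $d\ge3$. Here $n=m=2(d-1)$, and in the same units $V=\pi^{d-1}/(d-1)!$. By concavity, we may average $Z$ over $K$. It then consists of $d-1$ identical $2\times2$ blocks, with eigenvalues that we call $p/2$ and $q/2$, and
\begin{align*}
\cE[Z]&=(d-1)p\,P_1+q\,(I-P_1),\\
\Phi(Z)&=(d-1)\int_0^1\log\big[\pi e(\lambda p+(1-\lambda)q)\big]\,d\lambda .
\end{align*}
The optimum is $p=1/(d-1)$ and $q=1$. This gives
\begin{align*}
\cA(\eps)={}&(d-1)\log\frac1\eps-\log(d-1)!\\
&-\frac{d-1}{d-2}\log(d-1)+o(1).
\end{align*}
A real $Z$ must have $p=q\le1/(d-1)$. Reading the apparatus first therefore costs an additional
\[
(d-1)\Big[\frac{d-1}{d-2}\log(d-1)-1\Big]
\]
nats in the limit $\eps\to0$. This is $4\log2-2$ for a qutrit and grows as $d\log d$. The familiar program made of $N$ copies of $P_1$, used with a test for the symmetric subspace~\cite{FDF,DP}, is not optimal either. It has error $1/(N+1)$ and asymmetry $\log\binom{N+d-1}{d-1}$, which exceeds the optimum by $\frac{d-1}{d-2}\log(d-1)+o(1)$.

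The advantage occurs even with a single conserved quantity. Consider measuring $J_x$ on a spin 1 when $J_z$ is conserved. With suitable phases in the eigenbasis of $J_x$, we may take
\[
H_1=J_z=|w\rangle\langle0|+|0\rangle\langle w|,\qquad |w\rangle=\frac{|1\rangle+|{-1}\rangle}{\sqrt2},
\]
and $H_2=i|w\rangle\langle0|-i|0\rangle\langle w|$. For real $Z$, the number $T_\lambda$ is independent of $\lambda$ and satisfies $Z\ge T_\lambda J$. Since $\|\cE[J]\|=1$, this forces $T_\lambda\le1$. On the other hand, the matrix
\[
Z=\frac14\begin{pmatrix}5&i\\-i&1\end{pmatrix},
\]
padded with a vanishingly small multiple of the identity in the remaining directions, has $\cE[Z]\to I$ and
\[
T_\lambda=\frac54-\frac{(2\lambda-1)^2}{4}>1\qquad(0<\lambda<1).
\]
The coherent apparatus is therefore strictly cheaper. It gains by fluctuating along $H_2$, a direction in which the symmetry never moves the observable. This is why $Z$ must include the directions normal to the orbit.

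Our lower bound applies to stronger error criteria as well. The worst-case error is at most the total variation distance between outcome distributions, maximized over inputs. It is also at most the square of the purified distance used in Ref.~\cite{HT}. In the two examples with $G=\mathrm U(d)$, our apparatus state is invariant under $K$, so every $M_k$ commutes with the target. The total variation distance then equals the worst-case error, and those two formulas are exact for it too.

Theorem~\ref{main} is asymptotic in $\eps$, for a fixed group and a fixed observable. It does not give the optimal constant in the pairwise fidelity bound of Ref.~\cite{HT}, and it does not cover nonprojective targets, gates or noncompact groups. Lemma~\ref{maxent} itself makes no reference to measurements or symmetry, so it may be of use for those problems once a counterpart of Lemma~\ref{est} is found.

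\end{document}
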